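\documentclass[oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools,stmaryrd}

\title{Internal and external injectivity beyond localic toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}

\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Obj}{\textup{(Obj)}}
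\newcommand{\Mod}{\textup{(Mod)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\begin{abstract}
  Harting and Blechschmidt showed, using Zorn's lemma, that internal and
  external injectivity agree in localic toposes. We determine exactly when they
  agree. For objects, our criterion applies to every elementary topos and has
  an intuitionistic proof: every cover must admit an analogue of a Nisnevich
  splitting sequence. For modules in Grothendieck toposes the answer is
  different. The two notions agree in all slices if and only if every
  epimorphism is stratumwise refined by finite torsors and all generalized
  points have torsion-free automorphism groups. We also give exact criteria for
  a single topos. As an application, the two notions agree for étale sheaves of
  modules on a scheme if and only if the scheme has no formally real residue
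  field.
\end{abstract}

\maketitle
\thispagestyle{empty}

\noindent
Everything that can be said in the internal language of a topos is local: it
can be tested after passing to a \emph{cover}, an object~$Y$ such that
$Y \to 1$ is an epimorphism. Injectivity is not local on the face of it. An
object~$I$ is \emph{(externally) injective} if $\Hom(B,I) \to \Hom(A,I)$ is
surjective for every monomorphism $A \to B$, and \emph{internally injective} if
the corresponding morphism $[B,I] \to [A,I]$ of Hom objects is always an
epimorphism. The same definitions apply to modules. To use injective
resolutions inside a topos, one wants to know that these notions agree.

External injectivity always implies internal injectivity, so the issue is
whether a topos~$\E$ has the following properties.
\begin{quote}
\Obj\ Every internally injective object of~$\E$ is injective.

\noindent
\Mod\ For every ring~$R$ in~$\E$, every internally injective $R$-module is
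injective.
\end{quote}
Harting proved the case $R = \ZZ$ of~\Mod{} for localic
toposes~\cite[Proposition~2.1]{harting}. Blechschmidt established both~\Obj{}
and~\Mod{} for localic toposes, assuming Zorn's lemma, by showing that objects
of extensions are flabby~\cite[Theorem~3.8 and the subsequent
discussion]{blechschmidt}. Later work has studied the stability of internal
injectivity and projectivity under base change~\cite{christensen-flaten,waern}
and injective types in univalent foundations~\cite{escardo,dejong-escardo}. We
know of no earlier characterization of the toposes satisfying~\Obj{} or~\Mod.

Sections~\ref{sect:sets} and~\ref{sect:objects} give such a characterization
for objects. An elementary topos satisfies~\Obj{} if and only if each of its
covers has a \emph{splitting}, which can be pictured as a well-founded
stratification together with a section over each stratum
(Theorem~\ref{thm:objects}). Neither Zorn's lemma nor excluded middle is used.
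For Grothendieck toposes in a classical metatheory, the condition says that
every cover has a section over a nonempty open part of every nonempty closed
subtopos (Theorem~\ref{thm:decomposed}). Localic toposes visibly have this
property, and so do Nisnevich toposes.

For modules in a Grothendieck topos, sections get replaced by maps from torsors
under finite groups; we then call the cover \emph{finitely decomposed}. In
Section~\ref{sect:modules} we give an exact criterion for~\Mod{} and show that
it suffices to test abelian groups. If the cohomological dimension is finite,
\Mod{} holds if and only if every cover is finitely decomposed
(Corollary~\ref{cor:modules}). In Section~\ref{sect:torsion} we show, with no
assumption on the dimension, that \Mod{} holds in all slices if and only if all
covers of all slices are finitely decomposed and all generalized points have
torsion-free automorphism groups (Theorem~\ref{thm:slices}).
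Section~\ref{sect:etale} settles the cases of topological groups and of étale
toposes. Section~\ref{sect:words} shows by an example that for a single topos
of infinite dimension, finite decomposition of its covers and absence of
torsion do not suffice.

Several ideas are borrowed. Splittings are modeled on the splitting sequences
of Morel and Voevodsky~\cite[Section~3.1]{morel-voevodsky}, and their induction
axiom is a relative of the Löb induction used in guarded
recursion~\cite{guarded}. Section~\ref{sect:modules} uses the method of Eklof
and Trlifaj~\cite{eklof-trlifaj}. The role of torsion goes back to Serre's
theorem on the cohomological dimension of profinite groups~\cite{serre}. The
closest precursor of Section~\ref{sect:etale} is Aljadeff's theorem that, for a
torsion-free profinite group, projectivity of profinite modules can be tested
on an open subgroup~\cite{aljadeff}; for the role of real points in étale
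cohomology see~\cite{scheiderer}. Our input from finite group theory is a
theorem of Carlson~\cite{carlson}.

The internal language is understood to include the unbounded quantifiers of the
stack semantics~\cite{shulman}. An object is internally injective if and only
if it is an injective set in this language, and likewise for modules in the
presence of a natural numbers object (\cite[Theorem~1.1]{harting},
\cite[Proposition~3.7]{blechschmidt}).

\section{Injective sets}\label{sect:sets}

The arguments of this section are intuitionistic, and will later be read inside
a topos. We write $\Omega$ for the set of truth values and $\P_{\leq1}(I)$ for
the set of \emph{subterminal} subsets of~$I$, those in which any two elements
are equal. For $x \in I$ and $\psi \in \Omega$, we write $\{x \mid \psi\}$ for
the subterminal $\{x' \in I \mid x' = x \wedge \psi\}$. A \emph{retraction
for}~$I$ is a map $r : \P_{\leq1}(I) \to I$ with $r(\{x\}) = x$ for all~$x$.
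The following fact is well known; compare~\cite{escardo}.

\begin{lemma}\label{lemma:retraction}
A set is injective if and only if there exists a retraction for it.
\end{lemma}

\begin{proof}
If $I$ is injective, extend $\id_I$ along $x \mapsto \{x\}$. Conversely, given
a retraction~$r$, a subset $A \subseteq B$ and a map $f : A \to I$, the map
$b \mapsto r(\{f(a) \mid a \in A,\ a = b\})$ extends~$f$.
\end{proof}

The next lemma strengthens~\cite[Lemma~2.11]{blechschmidt}, where the set of
extensions is shown to be flabby.

\begin{lemma}\label{lemma:extensions}
Let $I$ be an injective set, $A \subseteq B$ a subset and $f : A \to I$ a map.
Then the set~$X$ of extensions of~$f$ to~$B$ is injective. The same holds for
the set of linear extensions if $I$ is an injective module, $A \subseteq B$ is
a submodule and $f$ is linear.
\end{lemma}

\begin{proof}
For $K \in \P_{\leq1}(X)$ put
$B_K \defeq \{b \in B \mid b \in A \text{ or $K$ is inhabited}\}$. There is a
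unique map $f_K : B_K \to I$ which extends~$f$ and agrees with every element
of~$K$. Extend $(f_K)_K$ along the injection
$\coprod_K B_K \to \coprod_K B$, and let $r(K) \in X$ be the $K$-th component
of the extension. Then $r(\{h\}) = h$, so Lemma~\ref{lemma:retraction} applies.
For modules, $B_K$ is a submodule and $f_K$ is linear, and we use direct sums
in place of disjoint unions. These preserve injections also intuitionistically;
see for instance~\cite{waern}.
\end{proof}

\begin{defn}\label{defn:splitting}
A \emph{splitting} of a set~$Y$ is a subset $\Sigma \subseteq Y \times \Omega$
such that:
\begin{enumerate}
\item[(S1)] For all $(y,\psi), (y',\psi') \in \Sigma$, we have
$(y,\psi) = (y',\psi')$ or $\psi$ or~$\psi'$.
\item[(S2)] Let $\chi \in \Omega$. If $(\psi \Rightarrow \chi) \Rightarrow \chi$
for all $(y,\psi) \in \Sigma$, then~$\chi$.
\end{enumerate}
\end{defn}

One should read $(y,\psi) \in \Sigma$ as saying that $y$ is the element chosen
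on some stratum and that $\psi$ is the union of the earlier strata. Then (S1)
says that the strata are disjoint and carry one element each, and (S2) permits
induction over them. Proposition~\ref{prop:strata}(1) makes this precise.

\begin{lemma}\label{lemma:recursion}
Let $\Sigma$ be a splitting of the set of retractions for a set~$I$. Then there
is exactly one $e \in I$ such that $e = r(\{e \mid \psi\})$ for all
$(r,\psi) \in \Sigma$.
\end{lemma}

\begin{proof}
Call such an element a solution, and let $\chi$ say that there is exactly one
solution. By~(S2), in proving~$\chi$ we may assume given $(r,\psi) \in \Sigma$
with $\psi \Rightarrow \chi$. The set
$K \defeq \{e \in I \mid \psi \text{ holds and $e$ is a solution}\}$ is then
subterminal. Put $e_0 \defeq r(K)$. Every solution~$e$ satisfies
$\{e \mid \psi\} = K$, hence $e = e_0$. It remains to see that $e_0$ is a
solution.

If $\psi$ holds, then $K$ is the singleton of the unique solution, which
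therefore equals~$e_0$. This shows that $K = \{e_0 \mid \psi\}$ in any case.
Now let $(r',\psi') \in \Sigma$. We check $e_0 = r'(\{e_0 \mid \psi'\})$ in the
three cases of~(S1). If $(r',\psi') = (r,\psi)$, it is the definition of~$e_0$.
If $\psi$ holds, $e_0$ is a solution. If $\psi'$ holds, it is true because $r'$
is a retraction.
\end{proof}

\begin{lemma}\label{lemma:splittings-injective}
If $Y$ is inhabited, then the set $S(Y)$ of those splittings of~$Y$ which
contain $Y \times \{\top\}$ is injective.
\end{lemma}

\begin{proof}
Let $y_0 \in Y$. For a subterminal $K \subseteq S(Y)$, let $\varphi$ say that
$K$ is inhabited and put
\[ r(K) \defeq \textstyle\bigcup K \,\cup\, (Y \times \{\top\}) \,\cup\,
  \{(y_0,\varphi)\}. \]
Then $r(\{\Sigma\}) = \Sigma$. In particular, $r(K)$ is a splitting if
$\varphi$ holds. We must show that it is one in any case.

Consider two elements of~$r(K)$. If one lies in $\bigcup K$, then $\varphi$
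holds, and (S1) follows. If one lies in $Y \times \{\top\}$, or if both are
$(y_0,\varphi)$, then (S1) is clear. Now let $\chi$ satisfy the hypothesis
of~(S2) for~$r(K)$. Since $\varphi$ implies that $r(K)$ is a splitting, we have
$\varphi \Rightarrow \chi$. The hypothesis, applied to $(y_0,\varphi)$,
gives~$\chi$.
\end{proof}

\section{Injective objects}\label{sect:objects}

A \emph{splitting} of an object~$Y$ of a topos is a subobject of
$Y \times \Omega$ which satisfies (S1) and~(S2) in the internal language. The
subobject is required to exist globally. We keep an intuitionistic metatheory
up to and including Theorem~\ref{thm:decomposed}.

\begin{thm}\label{thm:objects}
For an elementary topos~$\E$, the following are equivalent.
\begin{enumerate}
\item $\E$ satisfies~\Obj.
\item Every internally injective object of~$\E$ has a global element.
\item Every cover in~$\E$ has a splitting.
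\end{enumerate}
If $\E$ has a natural numbers object, these conditions imply~\Mod.
\end{thm}

\begin{proof}
For (1)~$\Rightarrow$~(2), extend along $0 \to 1$. Assume~(2). Given an
internally injective object~$I$, a monomorphism $A \to B$ and a morphism
$A \to I$, the object of extensions is internally injective by
Lemma~\ref{lemma:extensions}. A global element of it is an extension $B \to I$.
This proves~(1), and the same argument proves~\Mod. If $Y$ is a cover, then
$S(Y)$ is internally injective by Lemma~\ref{lemma:splittings-injective}, and a
global element of it is a splitting. This proves~(3).

Assume~(3) and let $I$ be internally injective. The object of retractions
for~$I$ is a cover by Lemma~\ref{lemma:retraction}, so it has a splitting.
Lemma~\ref{lemma:recursion} specifies an element of~$I$ uniquely in terms of
this splitting, and so defines a morphism $1 \to I$.
\end{proof}

To state the criterion geometrically, call a subobject of~$1$ an \emph{open}.
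The closed complement of an open~$U$ consists of the objects~$A$ with
$A \times U \cong U$. The restriction of~$Y$ to it is the pushout $Y * U$ of
$Y \leftarrow Y \times U \to U$. Internally, $Y * U$ is a singleton if $U$
holds; for each of its elements, $U$ holds or the element is the class~$[y]$ of
some $y \in Y$; and $[y] = [y']$ if and only if $y = y'$ or~$U$.

For opens $U \leq V$, the \emph{stratum} $V \setminus U$ is the open subtopos
determined by~$V$ in the closed complement of~$U$. Thus a section of~$Y$ over
$V \setminus U$ is a morphism $V \to Y * U$.

\begin{defn}\label{defn:completely}
A cover~$Y$ is \emph{completely decomposed} if the following holds for every
open~$U$: if $U$ is the only open $V \geq U$ such that $Y$ has a section over
$V \setminus U$, then $U = 1$.
\end{defn}

Classically, this says that for every $U \neq 1$ there is $V > U$ such that $Y$
has a section over $V \setminus U$.

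\begin{prop}\label{prop:strata}
Let $Y$ be a cover.
\begin{enumerate}
\item If $0 = U_0 \leq \dots \leq U_n = 1$ are opens and $Y$ has a
section~$s_i$ over each $U_{i+1} \setminus U_i$, then $Y$ has a splitting.
\item If $Y$ has a splitting, then $Y$ is completely decomposed.
\end{enumerate}
\end{prop}

\begin{proof}
We argue internally. For~(1), let $\Sigma$ consist of the pairs $(y,U_i)$ such
that $U_{i+1}$ holds and $[y] = s_i$. Consider two such pairs $(y,U_i)$ and
$(y',U_j)$ with $i \leq j$. If $i < j$, then $U_j$ holds. If $i = j$, then
$y = y'$ or~$U_i$. This is~(S1). If $\chi$ is as in~(S2) and
$U_i \Rightarrow \chi$, then $U_{i+1} \Rightarrow \chi$, since $U_{i+1}$
implies that $U_i$ holds or that $\Sigma$ contains a pair $(y,U_i)$. By
induction, $\chi$ holds.

For~(2), let $\Sigma$ be a splitting and $U$ an open. Put
\[ V \defeq U \vee \exists (y,\psi) \in \Sigma.\ (\psi \Rightarrow U). \]
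By~(S1), two witnesses $(y,\psi)$ are equal or $U$ holds. So the class
$[y] \in Y * U$ does not depend on the witness, and we obtain a morphism
$V \to Y * U$. If $V = U$, then (S2) with $\chi \defeq U$ gives $U = 1$.
\end{proof}

Following~\cite{blechschmidt}, an object~$F$ is \emph{flabby} if, internally,
every subterminal subset of~$F$ is contained in a singleton.

\begin{thm}\label{thm:decomposed}
Let $\E$ be an elementary topos in which every object has a maximal subterminal
subobject; given Zorn's lemma, every Grothendieck topos qualifies. Then the
following are equivalent.
\begin{enumerate}
\item $\E$ satisfies~\Obj.
\item Every cover in~$\E$ is completely decomposed.
\item Every flabby object of~$\E$ has a global element.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{thm:objects} and Proposition~\ref{prop:strata}(2) give
(1)~$\Rightarrow$~(2). Internally injective objects are flabby by
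Lemma~\ref{lemma:retraction}, so Theorem~\ref{thm:objects} also gives
(3)~$\Rightarrow$~(1).

Assume~(2). Let $F$ be flabby, and let $K \subseteq F$ be a maximal subterminal
subobject, with support~$U$. Then $Y \defeq \{x \in F \mid K \subseteq \{x\}\}$
is a cover. Since $Y \times U \cong U$, we have $Y * U \cong Y$. A section
of~$Y$ over $V \setminus U$ is thus a morphism $V \to Y$. Its image is a
subterminal subobject containing~$K$, so $V = U$ by maximality. Hence $U = 1$,
and $K$ is a global element.
\end{proof}

\begin{rem}
In a localic topos, a cover~$Y$ has sections over opens~$V_i$ with union~$1$.
These give sections over $(U \vee V_i) \setminus U$, so $Y$ is completely
decomposed, and we recover~\cite[Theorem~3.8]{blechschmidt}. The maximality
hypothesis cannot be omitted: in~ZF, property~\Obj{} for~$\Set^X$ says that
every $X$-indexed family of nonempty sets has a choice function.

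Property~\Obj{} also holds whenever $1$ is projective. As every Grothendieck
topos is an open subtopos of a local one, neither \Obj{} nor \Mod{} passes to
open subtoposes in general (Corollary~\ref{cor:groups} gives toposes where both
fail).
\end{rem}

From now on we work in~ZFC, and all toposes are Grothendieck toposes. A
\emph{cosieve} in a category is a full subcategory which contains the codomain
of a morphism whenever it contains the domain.

\begin{cor}\label{cor:presheaves}
The topos of presheaves on a small category~$\C$ satisfies~\Obj{} if and only
if every nonempty cosieve $\D \subseteq \C$ contains a morphism $u : c \to d$
such that $uf = ug$ for all parallel $f,g : b \to c$ in~$\D$.
\end{cor}

\begin{proof}
The cover $Y \defeq \coprod_c \Hom(-,c)$ maps to every cover, so it is the only
one to be tested. The closed subtoposes are the presheaf toposes on
cosieves~$\D$, where $Y$ restricts to $\coprod_{d \in \D} \Hom(-,d)$. This
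presheaf has a section over a nonzero open if and only if one of its
elements~$u$ generates a subterminal subpresheaf, which is the stated
condition.
\end{proof}

For instance, semi-simplicial sets satisfy~\Obj{} (take the identity of the
simplex of least dimension in~$\D$), and the right actions of a monoid
satisfy~\Obj{} if and only if the monoid has a left zero.

\begin{cor}\label{cor:nisnevich}
Let $X$ be a Noetherian scheme of finite dimension. The topos of Nisnevich
sheaves on smooth $X$-schemes of finite type satisfies~\Obj{} and~\Mod.
\end{cor}

\begin{proof}
Every cover receives a map from a Nisnevich covering $Y \to X$.
By~\cite[Lemma~3.1.5]{morel-voevodsky} there are Zariski opens
$\emptyset = U_0 \subseteq \dots \subseteq U_n = X$ such that $Y$ has a section
over each reduced difference $Z_i \defeq U_{i+1} - U_i$. Its image is open in
$Y|_{Z_i}$. Removing the rest of $Y|_{Z_i}$ from $Y|_{U_{i+1}}$ gives an open
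subscheme~$Y'$ which forms an elementary distinguished square with
$U_i \subseteq U_{i+1}$. Such squares are pushouts of
sheaves~\cite[Lemma~3.1.6]{morel-voevodsky}, so
$U_{i+1} \cong Y' * U_i$ maps to $Y * U_i$. Now apply
Proposition~\ref{prop:strata}(1) and Theorem~\ref{thm:objects}.
\end{proof}

\section{Injective modules}\label{sect:modules}

Let $R$ be a ring in~$\E$, not necessarily commutative, and let $Y \in \E$.
Restriction of modules to~$\E/Y$ has the exact left adjoint
$Y_! N = \bigoplus_{y \in Y} N_y$, whose formation commutes with inverse image
functors. We call modules of the form~$Y_!N$ \emph{$Y$-induced}. If there is a
morphism $Y' \to Y$, then $Y'$-induced modules are $Y$-induced. We call~$I$
\emph{$Y$-injective} if $I|_Y$ is injective. Injective modules are
$Y$-injective, and for a $Y$-injective module~$I$ we have
\begin{equation}\label{eq:induced}
  \Ext^n_R(Y_!N, I) \cong \Ext^n_{R|_Y}(N, I|_Y) = 0 \qquad (n \geq 1).
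\end{equation}
If moreover $Y$ is a cover, the higher Ext sheaves with target~$I$ vanish. The
local-to-global spectral sequence~\cite[V.6.1]{sga4} then gives
\begin{equation}\label{eq:local-global}
  \Ext^n_R(B,I) \cong H^n(\E, [B,I]_R)
\end{equation}
for all~$B$, where $[B,I]_R$ is the abelian group object of linear maps.

\begin{lemma}\label{lemma:locally-injective}
A module is internally injective if and only if it is $Y$-injective for some
cover~$Y$.
\end{lemma}

\begin{proof}
Embed $I$ into an injective module~$J$. If $I$ is internally injective, the
object~$Y$ of linear maps $J \to I$ extending~$\id_I$ is a cover, and $I|_Y$ is
a direct summand of~$J|_Y$. Conversely, if $I|_Y$ is injective, it is
internally injective, and being an epimorphism can be tested on a cover.
\end{proof}

A module is \emph{supported on} $V \setminus U$ if it vanishes on~$U$ and on
the closed complement of~$V$. Restriction and extension by zero are mutually
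inverse exact equivalences between such modules and modules in the topos
$V \setminus U$; we identify the two. Extension by zero preserves $Y$-induced
modules, because $Y_!$ commutes with restriction to subtoposes. Ext groups with
target~$I$ are always formed in~$\E$.

\begin{lemma}\label{lemma:gluing}
Let $I$ be a module. Suppose that for every open $U \neq 1$ there is $V > U$
such that $\Ext^1_R(B,I) = 0$ for all~$B$ supported on $V \setminus U$. Then
$I$ is injective.
\end{lemma}

\begin{proof}
By Zorn's lemma it suffices to show that $A = A'$ whenever $A \subseteq A'$ and
$f : A \to I$ extends to no larger submodule of~$A'$. Let $U$ be the largest
open on which $Q \defeq A'/A$ vanishes. If $U \neq 1$, take $V$ as in the
hypothesis. The extension by zero of~$Q|_V$ is a nonzero submodule
$B \subseteq Q$ supported on $V \setminus U$. Since $\Ext^1_R(B,I) = 0$, the
map~$f$ extends to the preimage of~$B$, a contradiction.
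\end{proof}

\begin{defn}\label{defn:finitely}
A cover~$Y$ is \emph{finitely decomposed} if for every open $U \neq 1$ there
are an open $V > U$, a finite group~$G$, a $G$-torsor~$P$ in the topos
$V \setminus U$, and a morphism $P \to Y|_{V \setminus U}$.
\end{defn}

Requiring $G$ to be trivial gives back Definition~\ref{defn:completely}. Since
$P$ is locally a nonempty finite set, $P_!$ agrees with the right adjoint~$P_*$
of restriction. So for every module~$B$ supported on $V \setminus U$ there are
the diagonal and the sum map
\begin{equation}\label{eq:transfer}
  B \longrightarrow P_!(B|_P) \longrightarrow B.
\end{equation}
The first is a monomorphism, the composite is multiplication by~$|G|$, and the
middle term is $Y$-induced.

\begin{prop}\label{prop:finite-dimension}
If $Y$ is a finitely decomposed cover, every $Y$-injective module of finite
injective dimension is injective.
\end{prop}

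\begin{proof}
If $I$ is $Y$-injective and $J \supseteq I$ is injective, then $J/I$ is
$Y$-injective. By induction on the dimension, we may therefore assume
$\Ext^2_R(-,I) = 0$. Then $\Ext^1_R(-,I)$ turns monomorphisms into surjections.
By \eqref{eq:induced} and~\eqref{eq:transfer}, it vanishes on all modules
supported on a stratum as in Definition~\ref{defn:finitely}. Apply
Lemma~\ref{lemma:gluing}.
\end{proof}

An abelian group~$M$ in~$\E$ is \emph{$Y$-cellular} if it is the union of a
continuous well-ordered chain of subgroups~$M_\alpha$ such that $M_0 = 0$ and
each $M_{\alpha+1}/M_\alpha$ is $Y$-induced. Inverse image functors preserve
this property.

\begin{prop}\label{prop:support}
Let $Y$ be a cover. If $\ZZ$ embeds into a $Y$-cellular group, then $Y$ is
finitely decomposed.
\end{prop}

\begin{proof}
Restricting to the closed complement of a given open $U \neq 1$, it suffices to
find a torsor mapping to~$Y$ over some nonzero open of a nondegenerate topos.
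Let $m \in \Gamma(M)$ be the image of~$1$. The opens
$\llbracket m \in M_\alpha \rrbracket$ form a continuous chain which starts
at~$0$ and has union~$1$. So the first nonzero one has a successor index
$\beta + 1$. Restrict to this open. Then the image~$\bar m$ of~$m$ in
$M_{\beta+1}/M_\beta \cong \bigoplus_{y \in Y} N_y$ satisfies
$\llbracket \bar m = 0 \rrbracket = 0$.

Let $W_n$ be the open on which $\bar m$ is a sum of at most~$n$ terms
$\iota_y(x)$ with $y \in Y$ and $x \in N_y$. These opens have union~$1$. Take
the least~$n$ with $W_n \neq 0$; then $n \geq 1$. Argue internally over~$W_n$.
As $W_{n-1}$ is false, in each representation
$\bar m = \sum_{i=1}^n \iota_{y_i}(x_i)$ we have $x_i \neq 0$, and
$y_i \neq y_j$ for $i \neq j$. Two finite sums in $\bigoplus_y N_y$ are equal
only if their terms can be grouped into blocks such that within each block all
indices~$y$ coincide and the two partial sums agree; see~\cite[Section~2]{waern}
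for the intuitionistic statement. For two representations of~$\bar m$ with
$n$~terms, each nonempty block must contain exactly one term of each. Hence the
tuples $(y_1,\dots,y_n)$ occurring in such representations form a torsor
$P \subseteq Y^n$ under the symmetric group. It maps to~$Y$ by the first
projection.
\end{proof}

\begin{thm}\label{thm:detect}
For a cover~$Y$, the following are equivalent.
\begin{enumerate}
\item For every ring~$R$ in~$\E$, every $Y$-injective $R$-module is injective.
\item Every $Y$-injective abelian group is injective.
\item $H^1(\E,I) = 0$ for every $Y$-injective abelian group~$I$.
\item $\ZZ$ is a direct summand of a $Y$-cellular group.
\item $Y$ is finitely decomposed, and every $Y$-injective abelian group has
finite injective dimension.
\end{enumerate}
\end{thm}

\begin{proof}
The implications (1)~$\Rightarrow$~(2)~$\Rightarrow$~(3) are trivial.

(3)~$\Rightarrow$~(4). Injectivity of abelian groups in~$\E/Y$ is tested by a
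set of monomorphisms, the inclusions of the subgroups of a generator. Apply the
small object argument to their images under~$Y_!$. It embeds the kernel~$K$ of
the epimorphism $Y_!\ZZ \to \ZZ$ into a $Y$-injective group~$I$ such that $I/K$
is $Y$-cellular. Let $M$ be the pushout of $I \leftarrow K \to Y_!\ZZ$. It
contains $Y_!\ZZ$ with quotient~$I/K$, so it is $Y$-cellular. It is also an
extension of~$\ZZ$ by~$I$, which splits because
$\Ext^1(\ZZ,I) = H^1(\E,I) = 0$.

(4)~$\Rightarrow$~(3). Let $0 \to I \to X \to M \to 0$ be exact, where $I$ is
$Y$-injective and $M$ is $Y$-cellular. Extend $\id_I$ to the preimages of
the~$M_\alpha$ by transfinite recursion, using~\eqref{eq:induced} at successor
steps. Thus $\Ext^1(M,I) = 0$, and the same holds for direct summands of~$M$.

(3)~$\Rightarrow$~(1). Since (4) holds, $Y$ is finitely decomposed by
Proposition~\ref{prop:support}. Let $I$ be a $Y$-injective $R$-module. By
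Proposition~\ref{prop:finite-dimension} and~\eqref{eq:local-global}, it
suffices to show $H^2(\E,A) = 0$ for $A \defeq [B,I]_R$, where $B$ is any
$R$-module.

Work for the moment with abelian groups in~$\E/Y$. If
$0 \to A \to X \to N \to 0$ is exact and $N$ is torsion-free, hence flat, then
$B \otimes_\ZZ A \to B \otimes_\ZZ X$ is a monomorphism. The evaluation map
$B \otimes_\ZZ A \to I$ extends along it, and the transpose $X \to A$ of the
extension splits the sequence. So $\Ext^1(N,A) = 0$ for torsion-free~$N$. For
arbitrary~$N$, the class of an extension $0 \to A \to X_1 \to X_0 \to N \to 0$
vanishes after pullback along the epimorphism $\ZZ[X_0] \to N$ from the free
abelian group on~$X_0$. The class therefore comes from $\Ext^1(N',A)$, where
$N'$ is the kernel of this epimorphism. As $N'$ is torsion-free, we get
$\Ext^2(N,A) = 0$.

Back in~$\E$, embed $A$ into an injective group~$J$. We have just shown that
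$J/A$ is $Y$-injective. Hence $H^2(\E,A) \cong H^1(\E,J/A) = 0$ by~(3).

Finally, (2) and (4) imply~(5) by Proposition~\ref{prop:support}, and (5)
implies~(2) by Proposition~\ref{prop:finite-dimension}.
\end{proof}

We say that $Y$ \emph{detects injectivity} if these conditions hold. The
topos~$\E$ has \emph{finite cohomological dimension} if, for some~$d$, we have
$H^n(\E,A) = 0$ for all $n > d$ and all abelian groups~$A$ in~$\E$.

\begin{cor}\label{cor:modules}
For a Grothendieck topos~$\E$, the following are equivalent.
\begin{enumerate}
\item $\E$ satisfies~\Mod.
\item Every internally injective abelian group in~$\E$ is injective.
\item For every cover~$Y$, the group~$\ZZ$ is a direct summand of a
$Y$-cellular group.
\end{enumerate}
These conditions imply that every cover is finitely decomposed. If $\E$ has
finite cohomological dimension, the converse holds too.
\end{cor}

\begin{proof}
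Combine Lemma~\ref{lemma:locally-injective} and Theorem~\ref{thm:detect}. For
the last claim, \eqref{eq:local-global} bounds the injective dimension of
$Y$-injective groups by~$d$.
\end{proof}

\section{Torsion in automorphism groups of points}\label{sect:torsion}

A \emph{generalized point} of~$\E$ is a geometric morphism $q : \F \to \E$. Its
automorphisms are the natural automorphisms of~$q^*$.

\begin{defn}
A cover~$Y$ is \emph{obstructed} if there are a generalized point
$q : \F \to \E$ with $\F$ nondegenerate and an automorphism~$\theta$ of~$q$ of
prime order which has no fixed points on~$q^*Y$, meaning that the equalizer
of~$\theta_Y$ and the identity is initial.
\end{defn}

\begin{prop}\label{prop:obstructed}
An obstructed cover does not detect injectivity.
\end{prop}

\begin{proof}
Let $p$ be the order of~$\theta$, and let $\G$ be the topos of objects of~$\F$
with an action of the cyclic group~$C_p$. The action of~$\theta$ lifts~$q^*$ to
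the inverse image of a geometric morphism $h : \G \to \E$. Embed $\ZZ/p$ into
an injective abelian group~$J$ in~$\F$, give $J$ the trivial action, and put
$I \defeq h_*J$.

The action on $T \defeq h^*Y$ is free. Hence $\G/T \simeq \F/(T/C_p)$, and
$J|_T$ corresponds to the restriction of~$J$ to~$T/C_p$. So $J|_T$ is
injective. Direct images preserve injective abelian groups, and they and their
derived functors commute with restriction to slices. Thus $I$ is $Y$-injective
and $R^1h_*J = 0$. By the Leray spectral sequence,
$H^1(\E,I) \cong H^1(\G,J)$. This group is nonzero, because letting $C_p$ act
on~$J$ by translation through $\ZZ/p \subseteq J$ gives a $J$-torsor in~$\G$
without a global element.
\end{proof}

A \emph{partial torsor} in a topos is a pair $t = (G,P)$, where $G$ is a finite
group and $P$ is a noninitial object with a right $G$-action which is a torsor
over its support. A morphism $(G',P') \to (G,P)$ consists of a homomorphism
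$\phi : G' \to G$ and a $\phi$-equivariant morphism $\pi : P' \to P$. It
\emph{kills torsion} if every element of prime order of~$G'$ lies in the kernel
of~$\phi$.

We use Carlson's theorem in the following form
(\cite[Theorem~2.1]{carlson}; see also~\cite[Proposition~5.12]{krause}).
\emph{For a finite group~$G'$ and a prime~$p$, the trivial module~$\FF_p$ is a
direct summand of an $\FF_p[G']$-module with a finite filtration, each of whose
quotients is induced from a module over an elementary abelian $p$-subgroup.}
The trivial subgroup counts as elementary abelian.

\begin{prop}\label{prop:carlson}
Let $Y$ be a cover. Suppose that every nondegenerate closed subtopos~$\Z$
contains a morphism of partial torsors $(G',P') \to (G,P)$ which kills torsion,
together with a morphism $P \to Y|_\Z$. Then $Y$ detects injectivity.
\end{prop}

\begin{proof}
Let $I$ be a $Y$-injective abelian group and $U \neq 1$ an open. Apply the
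hypothesis to the closed complement of~$U$, and let $V \setminus U$ be the
support of~$P'$. For $B$ supported on this stratum, write
$E^n(B) \defeq \Ext^n(B,I)$. By Lemma~\ref{lemma:gluing} it suffices to show
$E^1(B) = 0$.

Suppose first that a prime~$p$ annihilates~$B$. Twisting by~$P'$ is an inverse
image functor from $G'$-sets to the stratum. It is exact, and it sends modules
induced from $H \leq G'$ to $(P'/H)$-induced modules. If $H$ is elementary
abelian, then $P' \to P$ factors through~$P'/H$, so these modules are
$Y$-induced. Now twist Carlson's filtration and tensor it over~$\FF_p$
with~$B$. The filtration is locally split, and tensor products commute with
internal direct sums. So $B$ is a direct summand of a group with a finite
filtration with $Y$-induced quotients. By~\eqref{eq:induced}, $E^n(B) = 0$ for
all $n \geq 1$. By taking extensions, the same holds whenever $B$ is
annihilated by a positive integer.

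For general~$B$, put $m \defeq |G|$, and let $B[m]$ be the kernel of
multiplication by~$m$. Since $E^2(B/mB) = 0$ and $E^1(B[m]) = 0$, both maps in
$E^1(B) \to E^1(mB) \to E^1(B)$ are surjective. Their composite is
multiplication by~$m$, which is zero by \eqref{eq:induced}
and~\eqref{eq:transfer}. Hence $E^1(B) = 0$.
\end{proof}

Our next aim is to show that torsion which cannot be killed comes from a
generalized point. Let $\Z$ be a topos with the following property.
\begin{enumerate}
\item[$(*)$] Every noninitial object of~$\Z$ receives a morphism from a partial
torsor.
\end{enumerate}
Let $t = (G,P)$ be a partial torsor in~$\Z$. An element $g \in G$ of prime
order \emph{lifts} along a morphism $t' \to t$ if it is the image of an element
of prime order, necessarily of the same order. It is \emph{stable} if it lifts
along every morphism to~$t$.

\begin{lemma}\label{lemma:refinement}
Assume~$(*)$, and let $t = (G,P)$ be a partial torsor.
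\begin{enumerate}
\item For every jointly epimorphic family $(A_i \to P)_{i \in \Lambda}$ there
is a morphism $(G',P') \to t$ such that $P' \to P$ factors through one of
the~$A_i$.
\item Let $S \subseteq G$ be a set of elements of prime order such that along
every morphism to~$t$, some element of~$S$ lifts. Then there are a morphism
$t' \to t$ and a stable element for~$t'$ whose image lies in~$S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Over the support of~$P$, form the object of sections of
$\coprod_i A_i \to P$. Since $P$ is locally a finite set, this object has the
same support as~$P$. By~$(*)$ it receives a morphism from a partial torsor
$(H,Q)$. With $K \defeq H \times G$, the pair $(K, Q \times P)$ is a partial
torsor over~$t$, and the projection $Q \times P \to P$ lifts to
$\coprod_i A_i$. Let $c$ be the resulting morphism from $Q \times P$ to the
constant object~$\Lambda$. The morphism $z \mapsto (c(zk))_{k \in K}$ to the
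constant object~$\Lambda^K$ is $K$-equivariant. Choose
$\lambda \in \Lambda^K$ whose fiber~$P'$ is not initial, and let $G' \leq K$ be
the stabilizer of~$\lambda$. Then $(G',P')$ is a partial torsor over~$t$, and
$P' \to P$ factors through~$A_{\lambda(1)}$.

(2) Choose $(\phi,\pi) : t_1 = (G_1,P_1) \to t$ along which as few elements
of~$S$ as possible lift, and let $g$ be one that does. By minimality, $g$ lifts
along every composite $t_3 \to t_1 \to t$. Let
$t' = (G',P') \defeq (\phi(G_1), \pi(P_1))$, a partial torsor with $g \in G'$.
We claim that $g$ is stable for~$t'$. Given $(G_2,P_2) \to t'$, put
\[ t_3 \defeq (G_1 \times_{G'} G_2,\ P_1 \times_{P'} P_2). \]
This is a partial torsor; its object is not initial because $P_1 \to P'$ is an
epimorphism. So $g$ lifts to an element of prime order of
$G_1 \times_{G'} G_2$, whose second component is the required lift to~$G_2$.
\end{proof}

\begin{prop}\label{prop:dichotomy}
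Assume~$(*)$, and let $t_0 = (G_0,P_0)$ be a partial torsor with support~$W$.
If no morphism to~$t_0$ kills torsion, then $P_0$ is an obstructed cover
in~$\Z/W$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lemma:refinement}(2) to the set of all elements of prime order
of~$G_0$. It shows that some $g_0 \in G_0$, of prime order~$p$, is the image of
a stable element. Let $\D$ be the category of pairs $(t \to t_0, g)$, where $g$
is a stable element for~$t$ with image~$g_0$. Its morphisms are the morphisms
over~$t_0$ which preserve the chosen elements. It is nonempty and essentially
small. It has the following extension property: for every object $(t,g)$ and
every morphism of partial torsors $t' \to t$, some morphism
$(t'',g'') \to (t,g)$ of~$\D$ factors through~$t'$. Indeed, since $g$ is
stable, Lemma~\ref{lemma:refinement}(2) applies to~$t'$ and the set of
preimages of~$g$ of order~$p$.

Give $\D$ the dense topology: a sieve on~$d$ covers if every morphism to~$d$
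has a precomposite in the sieve. Empty sieves do not cover, so the sheaf
topos~$\F$ is nondegenerate. For $A \in \Z$, let $q^*A$ be the sheaf associated
to the presheaf
\[ ((G,P) \to t_0,\ g) \longmapsto \Hom_\Z(P,A). \]
The functor~$q^*$ preserves finite limits. It also preserves jointly epimorphic
families $(A_i \to A)_i$. Indeed, given $a : P \to A$, the sieve of morphisms
along which $a$ lifts to some~$A_i$ is dense, by
Lemma~\ref{lemma:refinement}(1) and the extension property. A functor between
Grothendieck toposes with these two properties is the inverse image of a
geometric morphism~$q$.

Precomposition with the action of~$g$ on~$P$ is natural in~$A$ and in the
object of~$\D$. It defines an automorphism~$\theta$ of~$q^*$ with
$\theta^p = \id$. The structure morphisms $P \to P_0$ define a global
element~$\xi$ of~$q^*P_0$. So $q$ factors through~$\Z/W$, and $q^*P_0$ is the
trivial torsor~$\xi G_0$. By equivariance, $\theta(\xi) = \xi g_0$. By
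naturality, $\theta(\xi k) = \xi g_0 k$ for all $k \in G_0$. Since
$g_0 \neq 1$, there are no fixed points, and $\theta$ has order~$p$.
\end{proof}

\begin{thm}\label{thm:opens}
All open subtoposes of a Grothendieck topos~$\E$ satisfy~\Mod{} if and only if
every cover in every open subtopos is finitely decomposed and not obstructed.
\end{thm}

\begin{proof}
Necessity follows from Corollary~\ref{cor:modules},
Lemma~\ref{lemma:locally-injective} and Proposition~\ref{prop:obstructed}. The
condition passes to open subtoposes, so for sufficiency it is enough to show
that every cover~$Y$ in~$\E$ detects injectivity. Let $\Z$ be the closed
complement of an open $U \neq 1$. A noninitial object~$B$ of~$\Z$, regarded as
an object of~$\E$, has a support $V > U$ and is a cover in~$\E/V$. This cover
is finitely decomposed, so $B$ receives a morphism from a partial torsor
in~$\Z$. Thus $\Z$ satisfies~$(*)$.

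In particular there is a partial torsor $t_0 = (G_0,P_0)$ in~$\Z$ with a
morphism $P_0 \to Y|_\Z$. Let $W$ be its support. If no morphism to~$t_0$
killed torsion, then by Proposition~\ref{prop:dichotomy} the cover~$P_0$ would
be obstructed in~$\Z/W$, and hence in~$\E/W$. So some morphism does, and
Proposition~\ref{prop:carlson} applies.
\end{proof}

Slices of localic toposes are localic, so the theorem of Harting and
Blechschmidt holds in all of them at once. The toposes with this stronger
property are described by the next result.

\begin{thm}\label{thm:slices}
For a Grothendieck topos~$\E$, the following are equivalent.
\begin{enumerate}
\item In every slice of~$\E$, internal and external injectivity agree for
modules over every ring.
\item In every slice of~$\E$, they agree for abelian groups.
\item Every cover in every slice of~$\E$ is finitely decomposed, and the
automorphism group of every generalized point of~$\E$ is torsion-free.
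\end{enumerate}
\end{thm}

\begin{proof}
By Corollary~\ref{cor:modules}, (1) and~(2) are equivalent and imply the first
half of~(3). A generalized point of~$\E/A$ is a pair $(q,a)$, where $q$ is a
generalized point of~$\E$ and $a$ is a global element of~$q^*A$. Its
automorphisms are those automorphisms of~$q$ which fix~$a$. So under~(3) no
cover in a slice is obstructed, and Theorem~\ref{thm:opens} gives~(1).

Finally, suppose that $q : \F \to \E$ has an automorphism~$\theta$ of prime
order~$p$. Choose $X$ with $\theta_X \neq \id$. Pass from~$\F$ to~$\F/q^*X$,
with its tautological element~$x$, and then to the closed complement of
$\llbracket \theta x = x \rrbracket$. In this way we may assume that $\F$ is
nondegenerate and that $q^*X$ has a global element~$x$ with
$\llbracket \theta x = x \rrbracket = 0$. Let $A$ be the quotient of~$X^p$ by
cyclic permutations. The image~$a$ in~$q^*A$ of
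$b \defeq (x, \theta x, \dots, \theta^{p-1}x)$ is fixed by~$\theta$. The fiber
of $q^*X^p \to q^*A$ over~$a$ consists of the elements~$\theta^i b$, none of
which is fixed. Hence $X^p \to A$ is an obstructed cover in~$\E/A$, and (1)
fails by Proposition~\ref{prop:obstructed}.
\end{proof}

\section{Groups and étale toposes}\label{sect:etale}

The following compactness argument is standard; compare~\cite{aljadeff}.

\begin{lemma}\label{lemma:profinite}
Let $G$ be a finite continuous quotient of a torsion-free profinite group. Then
there is a finite continuous quotient~$G'$ above~$G$ such that $G' \to G$ sends
every element of prime order to the identity.
\end{lemma}

\begin{proof}
Otherwise the elements of prime order of~$G'$ with nontrivial image in~$G$
form, as $G'$ varies, a cofiltered system of nonempty finite sets. An element
of its limit has prime order.
\end{proof}

\begin{cor}\label{cor:groups}
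Let $\Pi$ be a topological group and $B\Pi$ the topos of discrete sets with a
continuous action of~$\Pi$.
\begin{enumerate}
\item $B\Pi$ satisfies~\Obj{} if and only if $\Pi$ has no proper open subgroup.
\item $B\Pi$ satisfies~\Mod{} if and only if every open subgroup has finite
index and the profinite group $\widehat\Pi \defeq \lim_N \Pi/N$, where $N$ runs
through the open normal subgroups, is torsion-free.
\end{enumerate}
\end{cor}

\begin{proof}
The only opens are $0$ and~$1$, and every cover receives a map from an orbit
$\Pi/H$ with $H$ open. Such an orbit is completely decomposed if and only if it
is a point, and finitely decomposed if and only if it is finite. This
proves~(1). For~(2), Corollary~\ref{cor:modules} lets us assume that all orbits
are finite, so that $B\Pi \simeq B\widehat\Pi$. An element of prime order
of~$\widehat\Pi$ is an automorphism of the canonical point, and it obstructs
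every finite quotient in which it survives. If there is no such element,
Lemma~\ref{lemma:profinite} supplies the hypothesis of
Proposition~\ref{prop:carlson}.
\end{proof}

Thus the topos of continuous actions of the $p$-adic integers satisfies~\Mod{}
but not~\Obj. By Theorem~\ref{thm:decomposed} it has flabby objects without
global elements, so the argument used for localic toposes does not apply to it.

\begin{thm}\label{thm:etale}
Let $X$ be any scheme. The small étale topos of~$X$ satisfies~\Mod{} if and
only if no residue field of~$X$ is formally real.
\end{thm}

\begin{proof}
Suppose that some residue field has a real closure~$k$. Conjugation is an
automorphism of order two of the geometric point $\Spec k(\sqrt{-1}) \to X$. It
has no fixed points on the stalk of the cover
\[ X \times_{\Spec\ZZ}
  \bigl(\Spec \ZZ[\tfrac12, \sqrt{-1}] \amalg \Spec \ZZ[\tfrac13, \zeta_3]\bigr), \]
where $\zeta_3$ is a primitive cube root of unity. So \Mod{} fails by
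Proposition~\ref{prop:obstructed}.

Conversely, suppose that no residue field is formally real, and let $Y$ be a
cover. A nondegenerate closed subtopos is the étale topos of a nonempty reduced
closed subscheme~$Z$~\cite[VIII.6]{sga4}. Let $\eta$ be the generic point of an
irreducible component of~$Z$. The local ring at~$\eta$ is a field~$k$. Choose
an étale $Z$-scheme~$Z'$ which maps to~$Y|_Z$ and whose image contains~$\eta$,
and a finite Galois extension $L/k$ with a $Z$-morphism $\Spec L \to Z'$. By
the Artin--Schreier theorem, the absolute Galois group of~$k$ is torsion-free.
So Lemma~\ref{lemma:profinite} gives a finite Galois extension $L'/k$
containing~$L$ such that the morphism of torsors $\Spec L' \to \Spec L$ kills
torsion. Now $\Spec k$ is the limit of the affine open neighborhoods of~$\eta$.
By finite presentation, the two torsors, the morphism between them and the
morphism to~$Z'$ extend to one of these neighborhoods.
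Proposition~\ref{prop:carlson} applies.
\end{proof}

For example, injectivity of étale sheaves of modules can be tested
étale-locally on every scheme over~$\FF_p$ or over~$\ZZ[\sqrt{-1}]$. On
$\Spec \ZZ$ it cannot.

\section{A topos of words}\label{sect:words}

One might hope for a common strengthening of Corollary~\ref{cor:modules} and
Theorem~\ref{thm:opens}, saying that a topos satisfies~\Mod{} as soon as its own
covers are finitely decomposed and not obstructed. This is false.

\begin{prop}\label{prop:words}
There is a presheaf topos in which every cover is finitely decomposed and every
generalized point has a torsion-free automorphism group, but which does not
satisfy~\Mod.
\end{prop}

\begin{proof}
Let $\C$ have as objects the finite words in the letters~$\pm1$. If $v$ is
nonempty, a morphism $w \to v$ is a pair $(\iota,\varepsilon)$ of a strictly
increasing map between the sets of positions and a sign, such that
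$v_{\iota(i)} = \varepsilon w_i$ for all~$i$. Signs multiply under composition.
The only morphism into the empty word~$\varnothing$ is the identity. Let
$\E \defeq \Set^\C$, let $U$ be the open consisting of the nonempty words, and
let $Y \defeq \Hom(\varnothing,-)$.

\emph{Covers.} The object~$Y$ is a cover and maps to every cover. Over~$U$ it
is a torsor~$P$ under $C_2 = \{\pm1\}$, and on the closed complement of~$U$ it
is terminal. Every open other than~$1$ is contained in~$U$. Hence $Y$, and with
it every cover, is finitely decomposed.

\emph{Points.} Let $L \in \E$ send a word to its set of positions. It carries
an irreflexive, transitive and trichotomous relation, and inverse images
preserve these properties. An automorphism~$\theta$ of finite order of a
generalized point~$q$ therefore acts trivially on~$q^*L$. For a word~$w$ of
length $n \geq 1$, the functor $\Hom(w,-)$ embeds into~$L^n$, so $\theta$ acts
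trivially on its inverse image as well. The same follows for~$Y \times U$,
which is a quotient of a sum of such functors. Since the formula
$y = y' \vee U$ holds for all $y,y' \in Y$, the action on~$q^*Y$ is trivial
too. So $\theta$ is trivial on all representables, and $\theta = \id$.

\emph{Cohomology.} Work in~$\E/U$. Let $L_n \subseteq L^{n+1}$ consist of the
strictly increasing tuples. It is the sum of the functors $\Hom(w,-)$ for the
finitely many words~$w$ of length $n+1$ with first letter~$+1$. At each word,
$\ZZ[L_\bullet]$ is the chain complex of a nonempty simplex. So
$\ZZ[L_\bullet]$ is a resolution of~$\ZZ$ by finitely generated projectives,
and $H^*(\E/U,-)$ commutes with filtered colimits. Reading off letters gives
morphisms $L_n \to P^{n+1}$ compatible with the face maps. They identify the
complex of homogeneous integral cochains of~$C_2$ with
$\Hom(\ZZ[L_\bullet],\ZZ)$. Thus the torsor~$P$ induces a ring isomorphism
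\[ \ZZ[u]/(2u) = H^*(C_2,\ZZ) \cong H^*(\E/U,\ZZ), \qquad \deg u = 2. \]

The functor $T(M) \defeq H^*(\E/U,M)[u^{-1}]$ has long exact sequences and
commutes with filtered colimits. It vanishes on $P_!N \cong P_*N$, since the
cohomology of this group is $H^*(\E/P,N)$ and $u$ restricts to zero on~$P$.
Hence $T$ vanishes on all direct summands of $P$-cellular groups, whereas
$T(\ZZ) \neq 0$. As $Y$-cellular groups restrict to $P$-cellular groups,
condition~(3) of Corollary~\ref{cor:modules} fails in~$\E$.
\end{proof}

\section{Conclusion}

For objects, the comparison of internal and external injectivity needs no
hypothesis on the topos or the metatheory: the two notions agree exactly when
covers have splittings.

For modules, our necessary conditions use the axiom of choice and concern
Grothendieck toposes; for other elementary toposes we only have the sufficient
condition of Theorem~\ref{thm:objects}. For a Grothendieck topos, the criterion
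is geometric if the cohomological dimension is finite, and also if agreement is
required on all open subtoposes or on all slices. For a single topos of
infinite dimension, the exact criterion we obtain is the algebraic one of
Corollary~\ref{cor:modules}. Proposition~\ref{prop:words} shows that it cannot
be replaced by the two geometric conditions.

\end{document}
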